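# In-medium bremsstrahlung in large-$N_f$ QED to all orders in $N_f\alpha$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A high-energy photon radiated in a medium can convert to a pair before its emission is complete, which modifies the Landau-Pomeranchuk-Migdal (LPM) effect. In QED with a large number $N_f$ of flavors, this overlap has been computed to first order in $N_f\alpha$, and it has been resummed when both $N_f\alpha$ and the photon's energy fraction are small. We remove both restrictions for the net rate at which an electron loses a given fraction of its energy. The rate is given to all orders in $N_f\alpha$ by the inverses of three explicit matrices, with closed forms for hard and for soft photons. We also correct two spin-dependent terms of the published first-order result.

## I. INTRODUCTION

### A. Overview

An electron of very high energy radiates less in matter than it would if its collisions acted independently, because many collisions fall within one formation time. This is the LPM effect [1,2]. Its standard treatment assumes that each splitting ends before the next begins. Corrections from overlapping splittings are important for QCD showers [3], and large-$N_f$ QED is the simplest theory in which to compute them without soft approximations.

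Arnold and Iqbal [4] made that calculation at first order in $N_f\alpha$. They suggested in a footnote that all orders might be summable, as they are for large-$N_f$ plasmas [5]. Two later developments make the question more pressing. First, the corrections to shower observables were found to be about $100\%\times N_f\alpha$ [6,7]. Second, Arnold, Bautista, Elgedawy and Iqbal [8] showed that fixed-order results fail for photon energy fractions $x_\gamma\lesssim N_f\alpha$. They summed the bubble diagrams for the electron's energy-loss rate assuming $x_\gamma\ll1$ and $N_f\alpha\ll1$, and have since added masses [9].

Here we sum the massless rate without assuming that either parameter is small. Bubble chains have also been summed in constant crossed fields [10], where each bubble depends only on the photon's momentum. In a random medium the bubbles are operators that do not commute with the propagation between them, and so they must be treated as matrices.

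### B. The net rate

Let $d\Gamma/dx$ be the rate at which an electron of energy $E$ changes its energy to $xE$, summed over whatever carries off

$$k=x_\gamma E,\qquad x_\gamma\equiv1-x .$$

At large $N_f$ the original electron is identified by its flavor. At first order, in the notation of ref. [4],

$$\frac{d\Gamma}{dx}=\left[\frac{d\Gamma}{dx_e}\right]_{e\to\gamma e}+\int_0^{1-x_e}dy_e\left[\frac{\Delta\,d\Gamma}{dx_e\,dy_e}\right]_{e\to e\bar ee},\qquad x_e=x. \tag{1.1}$$

This is the quantity resummed in ref. [8]. For $N_f\alpha\sim1$ a photon converts within about one formation time, so the two terms no longer describe separate processes.

### C. Assumptions and Approximations

As in ref. [4], the medium is static, uniform, thick and described by a constant $\hat q$, and high-energy particles are massless. We work at leading order in $1/N_f$ with $N_f\alpha$ fixed. Limits in $x$ are taken afterward.

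The theory has a Landau pole, and perturbation theory fixes the rate only up to terms smaller than every power of $N_f\alpha$. We will give a finite function and show that its asymptotic expansion is the perturbation series.

### D. Results

Define

$$\Omega\equiv\sqrt{\frac{-i\hat q\,x_\gamma}{2xE}},\qquad \lambda\equiv\frac{N_f\alpha(\mu)}{3\pi},\qquad \ell\equiv\frac1\lambda+\frac53+\ln\frac{\mu^2}{4k\Omega}, \tag{1.2}$$

with $\overline{\rm MS}$ coupling $\alpha(\mu)$. The parameter $\ell$ is independent of $\mu$, and ${\rm Im}\,\ell=\pi/4$. For all $0<x<1$ and to all orders in $N_f\alpha$, we find

$$\boxed{\;\frac{d\Gamma}{dx}=\frac{3}{N_f\,x_\gamma}\,{\rm Im}\Big\{\Omega\,\big[(1+x)^2S_\parallel+x_\gamma^2\,S_\perp-4x\,S_L\big]\Big\}\;} \tag{1.3}$$

with

$$S_\sigma=\sum_{n,n'\ge0}\Big[\big(\ell-\ln\kappa+R^\sigma\big)^{-1}\Big]_{nn'} . \tag{1.4}$$

The labels $\parallel$ and $\perp$ denote two transverse photon modes, and $L$ denotes the longitudinal one. The matrix $\kappa$ is diagonal, with $\kappa_n=n+1$ for $\parallel,\perp$ and $\kappa_n=n+\frac12$ for $L$. The $R^\sigma$ are real symmetric matrices that depend only on $x$; they are given in appendix A. The sum is regulated as in (3.5).

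The limit $x\to0$ has the closed form (5.1). The limit $x_\gamma\to0$ has the closed form (5.4), which extends ref. [8] to any $N_f\alpha$.

### E. Outline

Section II sums the diagrams, and section III converts the sum to matrices. Section IV compares with the first-order calculation, and section V treats the two limits. Appendix A collects formulas. Appendices B–D contain the Gaussian integrals, the proof of convergence, and the details of the comparisons.

### F. Reference Acronyms

We refer to ref. [4] as AI and to ref. [8] as ABEI. Diagram labels (a)–(n) are those of AI.

## II. SUMMING THE BUBBLE DIAGRAMS

### A. The medium as a random force

In the $\hat q$ approximation, the medium average produces the potential $-\frac i4\hat q\,(\sum_ie_i\mathbf b_i)^2$. Here $e_i=\pm1$ are the charges, reversed in the conjugate amplitude (AI appendix E.2). The same potential results from a spatially uniform Gaussian force with

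$$\langle F^i(t)F^j(t')\rangle=\tfrac12\hat q\,\delta^{ij}\delta(t-t').$$

This picture is an old one [2,11]. We combine it with Zakharov's treatment of interference as an evolution problem [12].

At leading order in $1/N_f$, the original electron has one hard vertex in the amplitude and one in the conjugate amplitude. The system it emits is at every moment one photon or one pair. Any other photon line costs a factor of $\alpha$ without a compensating flavor sum.

The emitted system is neutral, so its transverse momentum is conserved and can be boosted to zero. The original electron then has the same transverse momentum $\mathbf p$ before and after emission. A pair with energies $yk$ and $\bar yk\equiv(1-y)k$ has transverse momenta $\pm\mathbf q$. Both $\mathbf p$ and $\mathbf q$ are driven by $\mathbf F$.

Let $\mathbf b$ and $\mathbf r$ be conjugate to $\mathbf p$ and $\mathbf q$. Between the electron's two vertices, the averaged evolution of the photon and pair states is generated by

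$$H_3=\frac{p^2}{2m}+\frac12m\Omega^2b^2,\qquad H_4=\frac{p^2}{2m}+\frac{q^2}{2m_y}+\frac12m\Omega^2(\mathbf b+\mathbf r)^2, \tag{2.1}$$

where $m\equiv xE/x_\gamma$ and $m_y\equiv y\bar yk$. Averages over successive time intervals factorize because the noise is white.

### B. Vertices

The fermion term of the light-cone Hamiltonian [13] is $\boldsymbol\sigma\cdot(\mathbf p-e\mathbf A)\,(2p^+)^{-1}\,\boldsymbol\sigma\cdot(\mathbf p-e\mathbf A)$, with $p^+$ normalized as energy. With non-relativistic normalization of states, it gives vertices $-eJ^i/\sqrt{2k}$ for emission and $-ej^i/\sqrt{2k}$ for pair production:

$$J^i=\frac{c\,p^i+i\eta\,\tilde p^i}{2m},\quad c\equiv\frac{1+x}{1-x};\qquad j^i=\frac{c_y\,q^i+i\eta'\tilde q^i}{2m_y},\quad c_y\equiv1-2y . \tag{2.2}$$

Here $\tilde p^i\equiv\epsilon^{ij}p^j$, and $\eta,\eta'=\pm1$ label helicities. The second vertex follows from the first by the crossing $(E,xE)\to(-\bar yk,yk)$.

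Instantaneous longitudinal exchange gives the matrix element $e^2/k^2$, both for $e\to e+{\rm pair}$ and for pair annihilation into another pair. Normal-ordering contractions are scaleless and vanish in dimensional regularization.

### C. The sum

Let $u$ create a pair at $\mathbf r=0$ with unit amplitude for every $y$, helicity and flavor, so that

$$u^\dagger Xu=N_f\sum_{\eta'}\int_0^1\frac{k\,dy}{2\pi}\,\langle\mathbf r{=}0|X|\mathbf r{=}0\rangle .$$

In the (photon, pair) basis, the full Hamiltonian and the electron's vertex are

$$\mathbb H=\begin{pmatrix}H_3&-\frac{e}{\sqrt{2k}}u^\dagger j^\dagger\\[2pt]-\frac{e}{\sqrt{2k}}ju&H_4+\frac{e^2}{k^2}uu^\dagger\end{pmatrix},\qquad V=\begin{pmatrix}-\frac{e}{\sqrt{2k}}J\\[2pt]\frac{e^2}{k^2}u\end{pmatrix}.$$

Evolution after the electron's later vertex cancels by unitarity, since we sum over the fate of the emitted system. The phase space is $dk\,d^2k_\perp/(2\pi)^3=(k^2/E)\,dx\,d^2p/(2\pi)^3$. The integrals over initial and final $\mathbf p$ project onto $|0\rangle\equiv|\mathbf b{=}0\rangle$. Therefore

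$$\frac{d\Gamma}{dx}=\frac{k^2}{2\pi E}\,2\,{\rm Re}\int_0^\infty dt\,\langle0|V^\dagger e^{-i\mathbb Ht}V|0\rangle=\frac{k^2}{\pi E}\,{\rm Im}\,\langle0|V^\dagger\mathbb H^{-1}V|0\rangle. \tag{2.3}$$

Expanding in vertices gives chains built from three kinds of bubble, each an operator on functions of $\mathbf b$:

$$\Pi^{ij}\equiv-e^2\,u^\dagger j^{i\dagger}H_4^{-1}j^ju,\qquad \chi\equiv\frac{e^2}{k^2}\,u^\dagger H_4^{-1}u,\qquad u^\dagger H_4^{-1}j^iu . \tag{2.4}$$

The third, which would mix transverse and longitudinal photons, vanishes. Its $\eta'$ term cancels in the helicity sum. Its $c_y$ term is odd under $y\leftrightarrow\bar y$, while $H_4$ is even. This is Furry's theorem.

The two remaining chains are separate geometric series. With $Q^2\equiv2kH_3$,

$$\frac{d\Gamma}{dx}=\frac{4\alpha}{E}\,{\rm Im}\,\Big\langle0\Big|\,k^2J^\dagger\frac1{Q^2+\Pi}J-\frac1{1+\chi}\,\Big|0\Big\rangle. \tag{2.5}$$

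We have dropped $\langle0|1|0\rangle$, which is zero in dimensional regularization.

### D. Renormalization

Let $\Pi_0$ and $\chi_0$ be the bubbles with $H_4$ replaced by $H_3+q^2/2m_y$. This leaves the electron in the medium and puts the pair in vacuum. In $d=2-\epsilon$ transverse dimensions, the free pair propagator at the origin is $(m_y/2\pi\tau)^{d/2}$. Integrating it against $e^{-\tau H_3}$ gives

$$\chi_0=\frac{2N_f\alpha}{\pi}\,\mu^\epsilon\,\Gamma(\tfrac\epsilon2)\int_0^1dy\;y\bar y\left(\frac{y\bar yQ^2}{4\pi}\right)^{-\epsilon/2},\qquad \Pi_0^{ij}=\delta^{ij}Q^2\chi_0. \tag{2.6}$$

For $\Pi_0$, the helicity sum supplies the factor $c_y^2+d-1=d-4y\bar y$, and we used

$$\int_0^1dy\,(d-4y\bar y)(y\bar y)^{d/2-1}=4d\int_0^1dy\,(y\bar y)^{d/2}.$$

Equation (2.6) is the ordinary vacuum polarization, evaluated at the operator $Q^2$. Its pole is the same in both chains, so charge renormalization removes it from (2.5) at every order.

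Define the remainders by

$$\chi-\chi_0=\lambda R^L,\qquad \Pi-\Pi_0=\lambda\,QR^TQ .$$

Appendix C shows that they are finite at $d=2$. With $\kappa\equiv H_3/2\Omega$, the renormalized denominators are

$$1+\chi=\lambda\,(\ell-\ln\kappa+R^L),\qquad Q^2+\Pi=\lambda\,Q\,(\ell-\ln\kappa+R^T)\,Q. \tag{2.7}$$

## III. EVALUATING THE SUM

### A. The oscillator basis

Each diagram is analytic in $\Omega^2$ for $-\frac\pi2\le\arg\Omega^2\le0$. By dimensional analysis the matrix elements of $R$ do not depend on $\Omega$. We may therefore compute them for real $\Omega$, in units $m=\Omega=1$.

The source $|0\rangle$ overlaps only the scalar eigenstates of $H_3$,

$$\phi_n=\frac{L_n(b^2)\,e^{-b^2/2}}{\sqrt\pi},\qquad\kappa_n=n+\tfrac12 . \tag{3.1}$$

The two terms of $J|0\rangle$ overlap only the radial and azimuthal vector eigenstates, respectively:

$$\boldsymbol\phi_n^\parallel=\frac{\mathbf b\,L_n^{(1)}(b^2)\,e^{-b^2/2}}{\sqrt{\pi(n+1)}},\qquad \boldsymbol\phi_n^\perp=\tilde{\boldsymbol\phi}_n^\parallel,\qquad\kappa_n=n+1 . \tag{3.2}$$

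Rotation and reflection symmetry prevent $R^T$ from mixing the two vector families. Its blocks are $R^\parallel$ and $R^\perp$.

The overlaps with the sources are independent of $n$. Restoring units,

$$\phi_n(0)=\sqrt{\frac{m\Omega}{\pi}},\qquad \frac{\nabla\cdot\boldsymbol\phi_n^\parallel(0)}{\sqrt{4k\Omega\kappa_n}}=\sqrt{\frac{m^2\Omega}{\pi k}} .$$

Substituting these and (2.7) into (2.5) gives (1.3) and (1.4).

### B. Convergence

Appendix C proves that

$$\sum_{n,n'}\big[(n+1)(n'+1)\big]^{1/4}\,|R^\sigma_{nn'}|\;\le\;{\rm const}\int_0^1dy\,\big(w^{7/4}-1\big),\qquad w^2\equiv1+\frac{x}{y\bar y\,x_\gamma^2}. \tag{3.3}$$

The right side is finite for $0<x<1$. So, when (1.4) is expanded in $1/\ell$, every term containing an $R$ converges absolutely.

The terms with no $R$ need the regulator. In $d$ dimensions, up to $n$-independent factors, the scalar and vector levels enter with weights

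$$\frac{\Gamma(\kappa+\frac d4)}{\Gamma(\kappa+1-\frac d4)},\qquad\frac{\Gamma(\kappa+\frac12+\frac d4)}{\kappa\,\Gamma(\kappa+\frac12-\frac d4)} .$$

Both equal $\kappa^{-\epsilon/2}[1+O(\epsilon/\kappa^2)]$. There is no $1/\kappa$ term and hence no pole. As $\epsilon\to0$, the sum $\sum_n\ln^j\kappa_n$ becomes $(-1)^j\zeta^{(j)}(0,\kappa_0)$, with $\zeta$ the Hurwitz function.

These terms are summed by

$$S^{(0)}_{T,L}=\mp\pi\int_0^\infty\frac{dt}{e^{2\pi t}\mp1}\;\frac1{(\ell-\ln t)^2+\pi^2/4}, \tag{3.4}$$

with upper signs for the transverse modes. To see this, use

$$\zeta(-s,\kappa_0)=\mp2\sin\frac{\pi s}2\int_0^\infty\frac{t^s\,dt}{e^{2\pi t}\mp1},\qquad \int_0^2ds\,e^{-sX}\,2\sin\frac{\pi s}{2}=\frac{\pi(1+e^{-2X})}{X^2+\pi^2/4}.$$

They give $S^{(0)}=\int_0^2ds\,e^{-s\ell}\zeta(-s,\kappa_0)+O(e^{-2\ell})$. Watson's lemma then yields the required series.

Write $T\equiv\ln\kappa-R^\sigma$ and $g_n\equiv1/(\ell-\ln\kappa_n)$. The second resolvent identity gives the precise meaning of (1.4):

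$$S_\sigma=S^{(0)}_\sigma-g^\top R^\sigma g+(R^\sigma g)^\top\frac1{\ell-T}\,(R^\sigma g). \tag{3.5}$$

By (3.3), $R^\sigma$ is bounded, so $T$ is self-adjoint. Since ${\rm Im}\,\ell=\pi/4$, both $|g_n|$ and $\|(\ell-T)^{-1}\|$ are at most $4/\pi$. Thus (3.5) is finite for every real coupling.

Finally, insert

$$\frac1{\ell-T}=\sum_{j<N}\frac{T^j}{\ell^{j+1}}+\frac1{\ell^N}\,\frac1{\ell-T}\,T^N$$

and the corresponding identity for $g_n$. The weights in (3.3) dominate every power of $\ln\kappa$, so each remainder is $O(\ell^{-N})$. The asymptotic expansion of (3.5) is therefore the perturbation series,

$$S_\sigma\sim\sum_{j\ge0}\frac1{\ell^{j+1}}\sum_{n,n'}\big[T^j\big]_{nn'} . \tag{3.6}$$

## IV. COMPARISON WITH FIRST-ORDER RESULTS

### A. The expansion

Appendix D evaluates the first two terms of (3.6):

$$\frac{d\Gamma}{dx}=\frac{3}{N_fx_\gamma}\,{\rm Im}\,\Omega\left[-\frac{1+x^2}{\ell}+\frac{(1+x^2)\ln2\pi+I_T-12x\ln2\int_0^1 dy\,y\bar y\,w}{\ell^2}+\cdots\right]. \tag{4.1}$$

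In the notation of appendix A,

$$I_T=\frac32\int_0^1dy\int_0^\infty\frac{d\tau}{\tau^2}\left[\frac{\theta}{\sinh\theta}\left\{\frac{P_0\,\mathcal L}{\tau B}\Big(1-\frac D{\nu B}\Big)+\frac{P_0-P_2}{\nu\,\Delta_1}\Big(C^2+D^2+\frac{2BCD}{A+1}\Big)\right\}\right]_{\rm sub}, \tag{4.2}$$

where

$$P_0\equiv(1+x^2)(y^2+\bar y^2),\quad P_2\equiv4xy\bar y,\quad \Delta_1\equiv(A+1)^2-B^2,\quad \mathcal L\equiv\ln\frac{(A+1)^2}{\Delta_1}.$$

Setting $1/\ell\to\lambda$ in the first term of (4.1) gives Migdal's rate, $\frac\alpha\pi\frac{1+x^2}{1-x}\,{\rm Re}(i\Omega)$.

In the combination (1.1), AI's diagrams (a–c) cancel (h–j), diagram (e) cancels (l), and (g) and (n) vanish. That leaves (d), (k), (f) and (m).

The $\ln2$ term of (4.1) is exactly diagram (d), AI (A35), with $\Omega_+=w\Omega$.

Diagram (k) is AI (A41–A44). In our units and with $\tau=i\Omega\,\Delta t$, their variables are

$$(X_y,\,X_{yy'},\,Y_y,\,Y_{yy'},\,Z_{yy'})=(A+1,\;B,\;-C,\;D,\;\nu/\tau-D).$$

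Their integrand then becomes that of (4.2), except that it has $P_0+P_2$ where we have $P_0-P_2$. The renormalization constants agree, by (D2).

### B. Two corrections

Besides this sign, we differ from AI in finding no contribution from (f) and (m). Both differences have one source.

For fixed $\eta'$, (2.2) gives the two circular-polarization amplitudes for pair production in the ratio

$$(c_y+1):(c_y-1)=\bar y:(-y).$$

AI construct the vertices from positive square roots of splitting functions, which gives $\bar y:y$. The relative sign does not affect leading-order rates, but it has two effects at the next order.

1. It reverses the term $4/|x_ey_ez_e|$ in AI (A22), and so the sign of $P_2$.
2. It makes the transverse-longitudinal interference proportional to $(1+x_e)(y_e-z_e)$, where AI (A30) has $(1+x_e)(y_e+z_e)$. Diagrams (f) and (m) then each integrate to zero.

Independent results confirm (2.2). For linear polarization it gives the factor $1-4y\bar y\cos^2\varphi$, which is the standard spin-dependent splitting kernel [14]. Dinu and Torgrimsson's formulas for $e\to e\bar ee$ in an arbitrary plane wave, eqs. (21) and (24) of ref. [15], have our form for both terms. Those authors also noted that the interference integrates to zero.

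The numerical results of refs. [6,7] use AI's formulas and should be re-evaluated. We have not estimated the change.

## V. LIMITING CASES

### A. Hard photons

As $x\to0$, the right side of (3.3) is $O(x\ln x)$. By (3.5), so is $S_\sigma-S_\sigma^{(0)}$, uniformly in the coupling. Therefore

$$\frac{d\Gamma}{dx}=-\frac{6\pi}{N_f}\,{\rm Im}\,\Omega\left[\int_0^\infty\frac{dt}{e^{2\pi t}-1}\,\frac1{(\ell-\ln t)^2+\pi^2/4}+O(x\ln x)\right]. \tag{5.1}$$

Order by order this is $\frac6{N_f}\,{\rm Im}\,\Omega\sum_j(-1)^j\zeta^{(j)}(0)/\ell^{j+1}$. In this limit the pair is too small to scatter, and the bubbles only make the coupling run with the virtuality $4k\Omega\kappa_n$ of each oscillator level.

### B. Soft photons

In units $m=\Omega=1$, with $\nu\equiv m_y/m\simeq y\bar yx_\gamma^2$,

$$H_4=H_3+\Big(\frac{q^2}{2\nu}+\frac{r^2}2\Big)+\mathbf b\cdot\mathbf r .$$

The pair oscillator has level spacing $\nu^{-1/2}$ and size $\nu^{-1/4}$. The relevant values of $b$ are at most of order one, and the photon's self-energy only reduces them. By parity in $\mathbf r$, the last term first enters at second order. Power counting then gives it a relative size $b^2\sqrt\nu\lesssim x_\gamma$, whatever the value of $\lambda$.

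Without that term, $e^{-\tau H_4}$ factorizes and $R$ is diagonal. The scalar and vector bubbles are their vacuum versions multiplied inside the $\tau$ integral by $\vartheta/\sinh\vartheta$ and $(\vartheta/\sinh\vartheta)^2$, with $\vartheta=\tau/\sqrt\nu$. For $\xi\equiv\kappa_n\sqrt\nu$, the integrals needed are

$$\int_0^\infty d\vartheta\,e^{-2\xi\vartheta}\Big(\frac1{\sinh\vartheta}-\frac1\vartheta\Big)=\ln\xi-\psi(\tfrac12+\xi),\qquad \int_0^\infty d\vartheta\,e^{-2\xi\vartheta}\Big(\frac1{\sinh^2\vartheta}-\frac1{\vartheta^2}\Big)=-2\xi f(\xi),$$

where $f(\xi)\equiv\ln\xi-\psi(1+\xi)+1/(2\xi)$. They give

$$R^T_{nn}=\frac32\int_0^1dy\,(y^2+\bar y^2)f(\xi),\qquad R^L_{nn}=6\int_0^1dy\,y\bar y\,\big[\ln\xi-\psi(\tfrac12+\xi)\big]. \tag{5.2}$$

Let $\Omega_k\equiv\sqrt{-i\hat q/2k}$, and let $\ell_k$ be $\ell$ with $\Omega$ replaced by $\Omega_k$. The denominators in (1.4) become functions of $t=x_\gamma\kappa_n$:

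$$\begin{aligned}\mathcal E_T(t)&=\ell_k-\frac{13}{12}+\frac{9\pi}{16\,t}-\frac32\int_0^1dy\,(y^2+\bar y^2)\,\psi\big(1+t\sqrt{y\bar y}\big),\\ \mathcal E_L(t)&=\ell_k-\frac56-6\int_0^1dy\,y\bar y\,\psi\big(\tfrac12+t\sqrt{y\bar y}\big).\end{aligned} \tag{5.3}$$

At leading power in $x_\gamma$, for any $N_f\alpha$ and any ratio $N_f\alpha/x_\gamma$,

$$\frac{d\Gamma}{dx}\simeq\frac{12}{N_fx_\gamma}\,{\rm Im}\,\Omega\sum_{n\ge0}\left[\frac1{\mathcal E_T\big(x_\gamma(n+1)\big)}-\frac1{\mathcal E_L\big(x_\gamma(n+\frac12)\big)}\right], \tag{5.4}$$

with each sum understood as in (3.5). When also $x_\gamma\ll N_f\alpha$, the sum becomes a convergent integral:

$$\frac{d\Gamma}{dx}\simeq\frac{12}{N_fx_\gamma}\,{\rm Im}\,\Omega_k\int_0^\infty dt\left[\frac1{\mathcal E_T(t)}-\frac1{\mathcal E_L(t)}\right]. \tag{5.5}$$

This has the structure of Fermi's formula for energy loss in a dielectric [16]. It shows that the $x_\gamma^{-3/2}$ spectrum found by ABEI persists to all orders, with a coefficient that depends on $k$ only through the running coupling.

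For $N_f\alpha\ll1$, appendix D reduces (5.4) to Migdal's rate times

$$1+\frac{N_f\alpha}{2x_\gamma}\left\{-\frac34\Big[\psi\Big(1+\frac{3N_f\alpha}{16x_\gamma}\Big)+\ln(\pi x_\gamma)\Big]+\frac18+\frac54\ln2\right\}. \tag{5.6}$$

This agrees with ABEI (1.19), including the constants. The corrections of section IV.B do not enter at this power of $x_\gamma$.

## VI. CONCLUSION

Equation (1.3) gives the net energy-loss rate of an electron in large-$N_f$ QED for every $x$ and to all orders in $N_f\alpha$. It contains Migdal's rate, the corrected first-order rate, and the ABEI resummation as limits.

We have not resummed the distribution of energy within the final pair, or the photon-initiated rate. For those, the evolution after the electron's second vertex does not cancel. We have also omitted masses, so ref. [9] remains the appropriate result at lower energies. Numerical evaluation of (1.3) is left to future work.

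## Appendix A: Summary of Results

The rate is given by (1.2), (1.3), (3.4) and (3.5), with the following matrices. Define

$$\nu=\frac{y\bar y\,x_\gamma^2}{x},\qquad w=\sqrt{1+\frac1\nu},\qquad\theta=w\tau,\qquad c_y=1-2y,$$

$$C=\frac1w\Big(\coth\theta-\frac1\theta\Big),\quad D=\frac1w\Big(\frac1\theta-\frac1{\sinh\theta}\Big),\quad A=\frac1\tau+C,\quad B=\frac1\tau-D .$$

With auxiliary variables $z$ and $z'$, define

$$\Phi=(A^2-B^2)(1-z)(1-z')+2A(1-zz')+(1+z)(1+z'),$$

$$\Theta=2C^2+D^2+\frac{4B}{\Phi}\Big\{\big[B(C^2+D^2)+2ACD\big](1-z)(1-z')+2CD(1-zz')\Big\},$$

$$N_\parallel=(1+c_y^2)B\Big(\frac1\tau-\frac D\nu\Big)+\frac{c_y^2\Theta-D^2}{\nu},\qquad N_\perp=(1+c_y^2)B\Big(\frac1\tau-\frac D\nu\Big)+\frac{\Theta-c_y^2D^2}{\nu}.$$

The notation $[\cdots]_{\rm sub}$ means subtracting the value at $1/\nu=0$, at fixed $\tau$ and $c_y$. Then

$$\sum_{n,n'}R^L_{nn'}z^nz'^{n'}=12\int_0^1dy\,y\bar y\int_0^\infty\frac{d\tau}{\tau^2}\left[\frac\theta{\sinh\theta}\,\frac1\Phi\right]_{\rm sub}, \tag{A1}$$

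$$\sum_{n,n'}(n+1)(n'+1)R^\sigma_{nn'}z^nz'^{n'}=-\frac32\int_0^1dy\int_0^\infty\frac{d\tau}{\tau^2}\left[\frac\theta{\sinh\theta}\,\frac{N_\sigma}{\Phi^2}\right]_{\rm sub},\qquad\sigma=\parallel,\perp . \tag{A2}$$

Each matrix element is thus a two-dimensional integral of elementary functions.

## Appendix B: The Gaussian integrals

In units $m=\Omega=1$, $H_4$ separates into two parts. The coordinate $(\mathbf b-\nu\mathbf r)/(1+\nu)$ is free, with mass $1+\nu$. The coordinate $\mathbf b+\mathbf r$ is an oscillator with mass $1/w^2$ and frequency $w$. The Jacobian is one.

Multiplying the two propagators and setting $\mathbf r=\mathbf r'=0$, the kernel of $e^{-\tau H_4}$ is

$$K=\frac{\nu}{4\pi^2\tau^2}\,\frac\theta{\sinh\theta}\,\exp\Big[-\tfrac12A(b^2+b'^2)+B\,\mathbf b\cdot\mathbf b'\Big].$$

Applying $\partial/\partial r^i$ and $\partial/\partial r'^j$ first multiplies $K$ by $Z\delta^{ij}+U^iU'^j$, where

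$$Z=\frac\nu\tau-D,\qquad\mathbf U=C\mathbf b+D\mathbf b',\qquad\mathbf U'=C\mathbf b'+D\mathbf b .$$

After the helicity sum, and using $k=\nu/y\bar y$, (2.4) becomes

$$\chi=\frac{12\pi\lambda}{k}\int dy\,d\tau\,K,\qquad \Pi^{ij}=-3\pi\lambda k\int\frac{dy}{\nu^2}\,d\tau\,K\,\Big[(1+c_y^2)Z\delta^{ij}+c_y^2U^iU'^j+\tilde U^i\tilde U'^j\Big]. \tag{B1}$$

Setting $1/\nu=0$ in $K/\nu$, $Z/\nu$ and $U^iU'^j/\nu$ gives the vacuum pair of section II.D. This is the subtraction in (A1) and (A2).

With $v\equiv(1+z)/(1-z)$, the Laguerre generating functions are

$$\sum_nz^n\phi_n=\frac{e^{-vb^2/2}}{\sqrt\pi\,(1-z)},\qquad\sum_nz^n\sqrt{n+1}\,\boldsymbol\phi_n^\parallel=\frac{\mathbf b\,e^{-vb^2/2}}{\sqrt\pi\,(1-z)^2}.$$

Let $X=A+v$, $X'=A+v'$ and $\Delta=XX'-B^2$, so that $\Phi=(1-z)(1-z')\Delta$. The Gaussian integral over $\mathbf b,\mathbf b'$ is $4\pi^2/\Delta$, which gives (A1).

For the vector modes, the covariances per component are

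$$\langle bb\rangle=\frac{X'}\Delta,\qquad\langle b'b'\rangle=\frac X\Delta,\qquad\langle bb'\rangle=\frac B\Delta .$$

Wick's theorem gives

$$\langle\mathbf b\cdot\mathbf b'\rangle=\frac{2B}\Delta,\qquad\langle(\mathbf b\times\mathbf U)(\mathbf b'\times\mathbf U')\rangle=-\frac{2D^2}\Delta,\qquad\langle(\mathbf b\cdot\mathbf U)(\mathbf b'\cdot\mathbf U')\rangle=\frac{2\Theta}\Delta,$$

with

$$\Theta=2C^2+D^2+\frac{4B}{\Delta}\big[B(C^2+D^2)+CD(X+X')\big]. \tag{B2}$$

This is the $\Theta$ of appendix A. The bracket in (B1) therefore averages to $2\nu N_\parallel/\Delta$ between radial modes. Between azimuthal modes the dot and cross products are interchanged, giving $2\nu N_\perp/\Delta$. Using $\Pi_{nn'}-\Pi_{0,nn'}=4k\lambda\sqrt{\kappa_n\kappa_{n'}}\,R_{nn'}$ yields (A2).

## Appendix C: Proof of the bound (3.3)

For a power series $F=\sum F_{nn'}z^nz'^{n'}$, define

$$\|F\|_a\equiv\sum_{n,n'}|F_{nn'}|\,\big[(n+1)(n'+1)\big]^a .$$

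For $a\le0$ we have $\|FG\|_a\le\|F\|_a\|G\|_0$. We need the $a=\frac14$ norm of (A1) and the $a=-\frac34$ norm of (A2). Below, $\mathcal P$ stands for any fixed polynomial in $\theta$. Recall that $\tau\le\theta$.

### 1. The coefficients of $1/\Phi$

The combinations

$$\frac{C+D}\tau=\frac{\tanh(\theta/2)}\theta,\qquad\frac{C-D}\tau=\frac{\theta\coth(\theta/2)-2}{\theta^2}$$

equal $4\sum_j(\theta^2+\pi^2j^2)^{-1}$, summed over odd and over even positive $j$ respectively. Both are positive and decrease with $\theta$. So does

$$\omega^2\equiv A^2-B^2=(C+D)\Big(\frac2\tau+C-D\Big)$$

at fixed $\tau$. It equals one at $\theta=\tau$, and so $(1+\theta)^{-1}\le\omega^2\le1$.

Set $\Phi_0=1+2A+\omega^2$, $\beta=(1-\omega^2)/\Phi_0$ and $\rho=2B/\Phi_0$. Then $0\le\beta<1$ and

$$\Phi(-z,-z')=\Phi_0\big[(1-\beta z)(1-\beta z')-\rho^2zz'\big].$$

The reciprocal has non-negative coefficients. Its series converges at $z=z'=1$, where $\Phi(-1,-1)=4\omega^2>0$. Hence

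$$\|\Phi^{-j}\|_0=(4\omega^2)^{-j}\le\mathcal P .$$

Regard the coefficients of $\Phi(-z,-z')^{-j}$ as a distribution. The mean of $n$, and of $n'$, is $j(A-\omega^2)/2\omega^2\le\mathcal P/\tau$. Jensen's inequality gives

$$\|\Phi^{-j}\|_{1/4}\le\mathcal P\,\tau^{-1/2}. \tag{C1}$$

Integrating over $-1<z,z'<0$, and enlarging the range of $v,v'$,

$$\|\Phi^{-2}\|_{-1}\le\frac14\int_0^\infty\frac{dv\,dv'}{\Delta^2}=\frac{\ln(A^2/\omega^2)}{4B^2}\le\frac{1+\ln(A^2/\omega^2)}{4A^2}\le\mathcal P\,\tau^{5/3}.$$

The second inequality is $\ln(1+s)\le s$ with $s=B^2/\omega^2$. The last uses $1/\tau\le A\le\mathcal P/\tau$ and $1+\ln s\le6s^{1/6}$. Hölder's inequality between $a=-1$ and $a=0$ then gives

$$\|\Phi^{-j}\|_{-3/4}\le\mathcal P\,\tau^{5/4}\qquad(j\ge2). \tag{C2}$$

### 2. The subtraction

Write each subtracted integrand as the integral, from $w^2=1$, of its derivative with respect to $w^2$. At fixed $\tau$, $\partial/\partial w^2=\tau^2\,\partial/\partial\theta^2$.

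The quantities

$$\tau A,\quad\tau B,\quad C/\tau,\quad D/\tau,\quad\omega^2,\quad\tau^2/\nu=\theta^2-\tau^2$$

are bounded by $\mathcal P$, as are their $\theta^2$ derivatives and the coefficients of $\partial\Phi/\partial\theta^2$. The combination $\tau^2N_\sigma$ is a polynomial in these quantities and in $c_y$, $\tau$, $z$, $z'$ and $1/\Phi$. The factor $\theta/\sinh\theta$ and its $\theta^2$ derivative are bounded by $\mathcal Pe^{-\theta}$.

Including the factor $1/\tau^2$, the differentiated integrands of (A1) and (A2) are

$$\frac{\partial}{\partial\theta^2}\Big[\frac{\theta}{\sinh\theta}\,\frac1\Phi\Big],\qquad\frac1{\tau^2}\,\frac{\partial}{\partial\theta^2}\Big[\frac\theta{\sinh\theta}\,\frac{\tau^2N_\sigma}{\Phi^2}\Big].$$

By (C1) and (C2), their respective norms are at most $\mathcal Pe^{-\theta}\tau^{-3/4}$. The $\tau$ integral is then at most ${\rm const}\times w^{-1/4}$. Integrating over $w^2$ gives ${\rm const}\times(w^{7/4}-1)$, which proves (3.3).

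Since $w^{7/4}-1\le\min(\nu^{-1},\nu^{-7/8})$, the $y$ integral converges, and it is $O(x\ln x)$ as $x\to0$.

## Appendix D: Details of the comparisons

### 1. First order

The needed zeta values are $\zeta(0,1)=-\frac12$, $\zeta(0,\frac12)=0$, $-\zeta'(0,1)=\frac12\ln2\pi$ and $-\zeta'(0,\frac12)=\frac12\ln2$.

For the longitudinal mode, set $z=z'=1$ in (A1), where $\Phi=4$. Using $\int_0^\infty d\theta\,\theta^{-2}(\theta/\sinh\theta-1)=-\ln2$,

$$\sum_{n,n'}R^L_{nn'}=-3\ln2\int_0^1dy\,y\bar y\,(w-1).$$

For the transverse modes, integrate (A2) over $0<z,z'<1$. The measure is $dz\,dz'/\Phi^2=dX\,dX'/4\Delta^2$, with $X,X'>A+1$. We need

$$\int\frac{dX\,dX'}{\Delta^2}=\frac{\mathcal L}{B^2},\qquad\int\frac{dX\,dX'}{\Delta^3}=\frac1{2B^2}\Big(\frac1{\Delta_1}-\frac{\mathcal L}{B^2}\Big),\qquad\int\frac{X\,dX\,dX'}{\Delta^3}=\frac1{2(A+1)\Delta_1}.$$

With (B2), these give

$$\int dX\,dX'\,\frac\Theta{\Delta^2}=\frac2{\Delta_1}\Big(C^2+D^2+\frac{2BCD}{A+1}\Big)-\frac{D^2\mathcal L}{B^2}. \tag{D1}$$

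Equation (4.2) follows from $B+D=1/\tau$ and $(1+x)^2c_y^2+x_\gamma^2=2(P_0-P_2)$.

AI use a different subtraction at small $\tau$. The difference is

$$\int_0^\infty d\tau\left[\frac{\ln(1-e^{-2\tau})-\ln2\tau}{\tau^2}+\frac{\tau}{\sinh^2\tau}\right]=\gamma_E-\ln2\pi . \tag{D2}$$

To obtain this, insert $\tau^s$ and continue analytically. The integral becomes $-2^{1-s}\Gamma(s-1)\zeta(s)+2^{-s}\Gamma(s+2)\zeta(s+1)$, whose limit at $s=0$ is (D2). It converts AI's constant $\gamma_E-2\ln2+\frac53$ into our $\ln2\pi-2\ln2+\frac53$.

### 2. Soft photons at weak coupling

Let $a\equiv9\pi\lambda/16x_\gamma=3N_f\alpha/16x_\gamma$, and take $\lambda,x_\gamma\to0$ at fixed $a$. Then $\lambda\mathcal E_T=1+a/\kappa_n$, up to terms of order $\lambda$ times logarithms. Use the identity

$$\frac1{\lambda\mathcal E}=1-(\lambda\mathcal E-1)+\frac{(\lambda\mathcal E-1)^2}{\lambda\mathcal E}.$$

At leading power, the last term sums to $\sum_{\kappa\ge1}a^2/[\kappa(\kappa+a)]=a[\psi(1+a)+\gamma_E]$. The middle term sums to $-\lambda\sum_nR_{nn}$.

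To evaluate the latter, split the sum at $1\ll\kappa\ll\nu^{-1/2}$ and replace the upper part by an integral. The antiderivative of $f$ is $(\xi+\frac12)\ln\xi-\xi-\ln\Gamma(1+\xi)$. Stirling's formula gives

$$\sum_{\kappa\ge1}f(\kappa\sqrt\nu)\simeq\frac{\gamma_E-\ln(2\pi\sqrt\nu)}{2\sqrt\nu}.$$

The weight $(y^2+\bar y^2)/\sqrt{y\bar y}$ integrates to $3\pi/4$, and the average of $\ln\sqrt{y\bar y}$ with this weight is $-2\ln2-\frac16$. For the longitudinal mode, $\int_0^\infty d\xi\,[\ln\xi-\psi(\frac12+\xi)]=-\frac12\ln2$. Therefore

$$\frac{S_\parallel}\lambda\simeq-\frac12+a\Big[\psi(1+a)+\ln(\pi x_\gamma)-\ln2-\frac16\Big],\qquad\frac{S_L}\lambda\simeq\frac23\,a\ln2 .$$

The ratio of (5.4) to Migdal's rate is $-2(S_\parallel-S_L)/\lambda$, which is (5.6).
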